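# A short proof of Atar's asymptotic optimality theorem for treelike many-server queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atar proved that preemptive and nonpreemptive policies built from a Hamilton–Jacobi–Bellman (HJB) equation are asymptotically optimal for treelike queueing systems in the Halfin–Whitt regime. We give a short proof. Its main step is a pathwise bound on the state that is linear in the noise and valid at all times. The proof also weakens the moment assumptions, replaces Hölder continuity of the optimal feedback by continuity, and removes the convexity assumption on the cost.

## 1. Introduction

The result in question is Theorem 2 of Atar [1]. It extends the single-station theorem of Atar, Mandelbaum and Reiman [3]. Later work treats state space collapse for other policies [4, 5], optimality gaps for one station [6], preemptive ergodic control [7], and computation [8]. To my knowledge, [1] contains the only proof of the full theorem.

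That proof takes about half of a 45-page paper. It uses a five-step tightness argument, followed by a separate large-time argument based on tail bounds for oscillations of renewal processes. It also imports a deterministic estimate from Sections 3–5 of [2], and a verification argument involving limits of stochastic integrals from [3].

**What is new.** We replace all of these steps.

- We compare the population of each activity with its value at the *last assignment*. This one inequality gives both the a priori bound and the tracking property.
- The state is bounded linearly by the noise until it approaches fluid scale. If it gets that far, the noise is so large that the trivial bound on the state is *also* linear in the noise. No exit probability has to be estimated.
- The deterministic estimate has a short direct proof.
- Verification reduces to an elementary approximate Dynkin formula. No weak limit of the controlled process is taken.

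The hypotheses become weaker. If the cost grows with degree $k\ge1$ and the interarrival times have $m$ moments, the comparison is as follows.

| | In [1] | Here |
|---|---|---|
| Preemptive policies | $m>2k$ | $m\ge2$, $m>k$ |
| Nonpreemptive policies | $m(m-2)/(5m-2)>k$ | $m\ge2$, $m>k$ |
| Feedback in part (iii) | locally Hölder | continuous |
| Cost in part (iv) | convex in the control | no convexity |

We use the renewal functional central limit theorem, the Burkholder–Rosenthal inequality, and the fact that the diffusion value function solves its HJB equation. The last is quoted from [2], as it is in [1], and is needed to state the theorem. No estimate on the queueing system is quoted.

## 2. Setting and theorem

We write $|\cdot|$ for the $\ell^1$ norm, $\|f\|_t=\sup_{s\le t}|f(s)|$, and $\mathbf 1$ for a vector of ones. The index $n$ is omitted from processes and is always taken large. The constants $C,c>0$ and the deterministic null sequences $\varepsilon_n\ge n^{-1/2}$ may change from line to line. They never depend on the policy.

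### The queueing system

There are $I$ classes $i$ and finitely many stations $j$. The *activities* $ij$ are the edges of a tree on the classes and stations. Arrays such as $\psi=(\psi_{ij})$ are indexed by activities.

Station $j$ has $N_j$ servers, of which $Z_j$ are idle. There are $X_i$ customers of class $i$, of which $Y_i$ wait and $\Psi_{ij}$ are in service at station $j$. These are nonnegative integer-valued càdlàg processes satisfying
$$X_i=Y_i+\sum_j\Psi_{ij},\qquad N_j=Z_j+\sum_i\Psi_{ij},$$
$$X_i(t)=X_i(0)+A_i(t)-\sum_jS_{ij}(n\bar T_{ij}(t))-R_i(n\bar T_i(t)),$$
where $\bar T_{ij}(t)=n^{-1}\int_0^t\Psi_{ij}$ and $\bar T_i(t)=n^{-1}\int_0^tY_i$.

The primitives $A_i,S_{ij},R_i$ are independent. The processes $S_{ij}$ and $R_i$ are Poisson with rates $\mu^n_{ij}$ and $\theta^n_i$. The interarrival times of $A_i$ are $1/\lambda_i^n$ times positive i.i.d. variables with a fixed law of mean $1$ and variance $\varsigma_i^2$. The parameters satisfy
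$$\frac{\lambda_i^n-n\lambda_i}{\sqrt n}\to\hat\lambda_i,\quad \sqrt n(\mu^n_{ij}-\mu_{ij})\to\hat\mu_{ij},\quad \theta_i^n\to\theta_i,\quad \hat N_j:=\frac{N_j-n\nu_j}{\sqrt n}\to0,$$
with $\mu_{ij}>0$. There are numbers $\psi^*_{ij}>0$ with $\sum_j\mu_{ij}\psi^*_{ij}=\lambda_i$ and $\sum_i\psi^*_{ij}=\nu_j$. This and the tree property are all we need from Assumption 1 of [1].

A *policy* is a process $\Psi$ as above. We use three properties of policies.

- It is *nonpreemptive* if each $\Psi_{ij}+S_{ij}(n\bar T_{ij})$ is nondecreasing. The jumps of this process are the *assignments* to $ij$.
- It is *jointly work conserving* (JWC) if $Y_i\wedge Z_j=0$ on every activity, and $(\mathbf 1\cdot Y)\wedge(\mathbf 1\cdot Z)=0$ whenever some arrangement of the customers present achieves this.
- Let $\mathcal F_t$ be generated by the states and event counts up to time $t$. Let $\sigma_i(t)$ be the first class-$i$ arrival time in $[t,\infty)$. The policy is *admissible* if, for each $t$, $\mathcal F_t$ is independent of the family of increments of $A_i,S_{ij},R_i$ after $\sigma_i(t),n\bar T_{ij}(t),n\bar T_i(t)$ respectively, and the shifted Poisson processes keep their laws.

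Put $x_i^*=\sum_j\psi^*_{ij}$ and
$$(\hat X,\hat\Psi,\hat Y,\hat Z)=n^{-1/2}(X-nx^*,\ \Psi-n\psi^*,\ Y,\ Z).$$
The initial data are deterministic, $\hat X(0)\to x_0$, and $\hat\Psi(0)$ is bounded. Let $\hat A_i(t)=n^{-1/2}(A_i(t)-\lambda_i^nt)$ and $\hat S_{ij}(t)=n^{-1/2}(S_{ij}(nt)-n\mu^n_{ij}t)$, and define $\hat R_i$ likewise. Then
$$\hat X(t)=\hat X(0)+W(t)+\int_0^t\beta^n(\hat X,\hat\Psi)\,ds,\qquad W_i=\hat A_i-\sum_j\hat S_{ij}\circ\bar T_{ij}-\hat R_i\circ\bar T_i, \tag{1}$$
where
$$\beta_i^n(x,\psi)=\ell_i^n-\sum_j\mu^n_{ij}\psi_{ij}-\theta_i^n\Big(x_i-\sum_j\psi_{ij}\Big),\qquad \ell_i^n=\frac{\lambda_i^n-n\sum_j\mu_{ij}^n\psi^*_{ij}}{\sqrt n}.$$
Write $\ell$ and $\beta$ for the limits of $\ell^n$ and $\beta^n$. Thus $|\beta^n-\beta|\le\varepsilon_n(1+|x|+|\psi|)$. The cost is
$$J^n=E\int_0^\infty e^{-\gamma t}\tilde L(\hat X(t),\hat\Psi(t))\,dt,\qquad\gamma>0.$$

### The diffusion problem

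If $\mathbf 1\cdot p=\mathbf 1\cdot q$, there is a unique array $G(p,q)$ with row sums $p$ and column sums $q$. With $\mathcal C$ the component of $i$ after the edge $ij$ is deleted, it is
$$G_{ij}(p,q)=\sum_{i'\in\mathcal C}p_{i'}-\sum_{j'\in\mathcal C}q_{j'}. \tag{2}$$
Let $\mathbb U$ be the set of pairs $U=(u,v)$ of probability vectors on the classes and on the stations. Define
$$g(x,U)=G\big(x-(\mathbf 1\cdot x)^+u,\ -(\mathbf 1\cdot x)^-v\big),$$
$$b(x,U)=\beta(x,g(x,U)),\qquad L(x,U)=\tilde L(x,g(x,U)).$$
The map $g$ is positively homogeneous and Lipschitz in $x$, uniformly in $U$.

Let $B$ be a standard Brownian motion and $r=\operatorname{diag}(r_i)$, where $r_i^2=\lambda_i(1+\varsigma_i^2)$. Let $V(x)$ be the infimum of $E\int_0^\infty e^{-\gamma t}L(\mathsf X,U)\,dt$ over filtered spaces and progressively measurable controls $U$, where $d\mathsf X=b(\mathsf X,U)\,dt+r\,dB$ and $\mathsf X(0)=x$.

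We assume the following.

**(H1)** $\tilde L$ is continuous and $|\tilde L(x,\psi)|\le C(1+|x|+|\psi|)^k$ for some $k\ge0$. The function $L$ is nonnegative and locally Hölder in $x$, with a fixed exponent and uniformly in $U$.

**(H2)** One of the following holds:

- (a) $\theta=0$, and $\mu_{ij}$ depends only on $i$ or only on $j$;
- (b) the tree has diameter at most $3$, and $\theta_i\le\mu_{ij}$ on every activity;
- (c) $k=0$, so that the cost is bounded.

**(H3)** The interarrival laws have a finite moment of some order $m$ with $m\ge2$ and $m>k$.

**Quoted result** [2, Theorem 1]. *Under (H1) and (H2), $V\in C^2(\mathbb R^I)$ and*
$$\mathcal LV+\min_{U\in\mathbb U}\big[b(\cdot,U)\cdot\nabla V+L(\cdot,U)\big]=\gamma V,\qquad \mathcal L=\tfrac12\sum_ir_i^2\partial_i^2. \tag{3}$$
As in [1, (80)], $h^*:\mathbb R^I\to\mathbb U$ denotes a measurable minimizer in (3).

### The policies of [1]

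**The preemptive policy $p^*$.** Fix $\alpha>0$ such that $|g_{ij}(x,U)|\le\psi^*_{ij}/2$ whenever $|x|\le\alpha$. The constant $\alpha_0$ of [1] is one such choice.

Suppose $|\hat X|\le\alpha\sqrt n$. Let $d=\mathbf 1\cdot X-\mathbf 1\cdot N$ and $(u,v)=h^*(\hat X)$. Round $d^+u$ and $d^-v$, with bounded error, to nonnegative integer vectors $Y$ and $Z$ with the same totals. Set $\Psi=G(X-Y,N-Z)$. This array is integral by (2), and
$$|\hat\Psi-g(\hat X,h^*(\hat X))|\le\varepsilon_n. \tag{4}$$
It is therefore nonnegative. When $|\hat X|>\alpha\sqrt n$, use any fixed JWC arrangement.

The construction also shows that *every* JWC policy has $(\mathbf 1\cdot Y)\wedge(\mathbf 1\cdot Z)=0$ when $|\hat X|\le\alpha\sqrt n$. Let $U^{\rm emp}=(Y/\mathbf 1\cdot Y,\ Z/\mathbf 1\cdot Z)$, with a fixed probability vector in place of $0/0$. It follows that under any JWC policy
$$|\hat\Psi-g(\hat X,U^{\rm emp})|\le\varepsilon_n\quad\text{when }|\hat X|\le\alpha\sqrt n. \tag{5}$$

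**The nonpreemptive $h$-tracking policies.** Given $h:\mathbb R^I\to\mathbb U$, let $F(x)=g(x,h(x))$. The *target* is $\check\Psi(t)=g(\hat X(t),U(t))$, where
$$U(t)=h(\hat X(t))\quad(t<\Theta),\qquad U(t)=U^0\quad(t\ge\Theta).$$
The constant control $U^0$ puts all its mass on the first class and the first station. The switching time $\Theta$ is the first event time at which, before any assignment is made,
$$\max_{ij}\big(\hat\Psi_{ij}-F_{ij}(\hat X)\big)\ge b_0 .$$

At time $0$ and after each event, the policy repeats the following step for as long as possible: choose an activity with $Y_i\wedge Z_j>0$ and $\hat\Psi_{ij}\le\check\Psi_{ij}$, and assign one customer to it. Any nonanticipating choice is allowed. Writing $\Lambda=\hat\Psi-\check\Psi$, we have
$$\Lambda_{ij}(t)\le n^{-1/2}\ \text{ at assignment times of }ij,\qquad\quad \Lambda_{ij}\le0\ \Rightarrow\ Y_i\wedge Z_j=0. \tag{6}$$

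The threshold $b_0$ may be any number with $2+\max_{ij}\Lambda_{ij}(0)^+\le b_0\le\bar b$, where $\bar b$ is a fixed large constant. The left side is bounded uniformly in $n$ and $h$, so this includes the threshold in [1, (60)].

Both kinds of policy are built event by event from the observed history, and so are admissible by the strong Markov property. Indeed, consider the event that the Poisson clocks at time $t$ lie below given values and that the $\sigma_i(t)$ have given indices. This event, and the history on it, depend only on the primitives up to those values and indices. Round the clocks up to a grid and let the mesh tend to zero.

**Theorem.** *Assume (H1)–(H3).*

*(i) Every sequence of admissible JWC policies satisfies $\liminf J^n\ge V(x_0)$.*

*(ii) Under $p^*$, $J^n\to V(x_0)$.*

*(iii) If $h^*$ is continuous on $\{\mathbf 1\cdot x\ne0\}$, then $J^n\to V(x_0)$ under every sequence of $h^*$-tracking policies.*

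*(iv) There are functions $h_n$ such that $\limsup J^n\le V(x_0)$ under every sequence of $h_n$-tracking policies.*

*The same holds for the running cost $L(\hat X,U^{\rm emp})$. In that case the growth bound in (H1) is needed only for $L$.*

**Relation to the wording of [1].**

1. The growth and boundedness conditions in [1] are written for $L$, and its proof estimates the running cost $L(\hat X,U^{\rm emp})$. For the cost $\tilde L(\hat X,\hat\Psi)$ they must be read as conditions on $\tilde L$, since $L$ does not control $\tilde L$ away from the points $(x,g(x,U))$. We cover both versions.
2. In [1], $\hat N$ is treated as zero, so that $d=\sqrt n\,\mathbf 1\cdot\hat X$. We keep this rounding term.
3. Assigning one customer at a time implements the rule of [1] that an overpopulated activity receives no assignment. The appendix, which the proof does not use, treats batch assignments.

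## 3. A pathwise bound

This section is deterministic.

**Lemma 1.** *Assume (H2)(a) or (b). If $\xi(0)=0$ and $\dot\xi=b(\xi,U)-\ell+f$, with $U$ measurable and $f$ locally integrable, then $|\xi(t)|\le C\int_0^t|f|$.*

*Proof.* Put $y=(\mathbf 1\cdot\xi)^+u$ and $z=(\mathbf 1\cdot\xi)^-v$. Then $|y|\le|\xi^+|$ and $|z|\le|\xi^-|$.

*Class-dependent rates, or case (b).* We write the equation as $\dot\xi_i=\mu_i(q_i-\xi_i)+f_i$. For class-dependent rates, $q=y$. In case (b), some edge $i_0j_0$ meets all the others. Every class is then adjacent to $j_0$, and every other station $j$ is a leaf attached to $i_0$, so that $g_{i_0j}=-z_j$. The equation takes the stated form with $\mu_i=\mu_{ij_0}$ and
$$q_i=\Big(1-\frac{\theta_i}{\mu_i}\Big)y_i+1_{\{i=i_0\}}\sum_j\Big(\frac{\mu_{i_0j}}{\mu_{i_0}}-1\Big)z_j.$$
In both cases there are $c_1,C_1>0$ with
$$|q^-|\le(1-c_1)|\xi^-|,\qquad |q^+|\le|\xi^+|+C_1|\xi^-|.$$
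The functions $P_\pm=\sum_i\xi_i^\pm/\mu_i$ satisfy $\dot P_\pm\le|q^\pm|-|\xi^\pm|+C|f|$ almost everywhere. Hence $c_1\dot P_++C_1\dot P_-\le C|f|$, which proves the claim.

*Station-dependent rates.* Here $\mathbf 1\cdot\dot\xi=\sum_j\mu_jz_j+\mathbf 1\cdot f$. The sum over $j$ is nonnegative and vanishes when $\mathbf 1\cdot\xi\ge0$. Thus $|\mathbf 1\cdot\xi(t)|\le\int_0^t|f|$.

Root the tree at a station and apply (2), ignoring errors of size $O(|\mathbf 1\cdot\xi|)$. If $j$ is the parent of $i$, then $g_{ij}(\xi,U)$ is the sum of $\xi$ over $i$ and the classes below it. If $j$ is a child of $i$, it is minus the sum over the classes below $j$. Therefore
$$\dot\xi=-Q\xi+O(|\mathbf 1\cdot\xi|)+f,$$
where the fixed matrix $Q$ is triangular with positive diagonal when the classes are ordered by depth. Variation of constants gives
$$|\xi(t)|\le C\int_0^te^{-c(t-s)}\big(|\mathbf 1\cdot\xi(s)|+|f(s)|\big)\,ds\le C\int_0^t|f|.\qquad\square$$

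The triangular structure appears in [2, 9]. Related drift representations and Lyapunov functions are used in [10, 11].

From now on the policy is either JWC or tracking. In the JWC case put $U=U^{\rm emp}$. In both cases let $\Lambda=\hat\Psi-g(\hat X,U)$, and define
$$w_t=1+\|\hat A\|_t+\sum_{ij}\|\hat S_{ij}\circ\bar T_{ij}\|_t+\sum_i\|\hat R_i\circ\bar T_i\|_t,\qquad \Xi_t=w_t+\|\hat X\|_t.$$

**Lemma 2.** *For every $T$, with constants independent of $h$,*
$$\|\hat\Psi\|_T+\|\Lambda\|_T\le C(1+\|\hat X\|_T), \tag{7}$$
$$\int_0^T|\Lambda|\le C(1+T)\big(w_T+\Xi_T^2/\sqrt n\big). \tag{8}$$

*Proof.* For a JWC policy, use (5) when $|\hat X|\le\alpha\sqrt n$. Otherwise the trivial bound $|\hat\Psi|\le C\sqrt n$ gives $|\Lambda|\le C|\hat X|\le C|\hat X|^2/\sqrt n$. Both claims follow.

Now consider a tracking policy. As in [1, Lemma 5], it suffices to bound $\Lambda$ from above. If $\Lambda_{ij}<0$, then $Y_i=0$ or $Z_j=0$. In the first case row $i$ of $\Lambda$ has nonnegative sum. In the second, column $j$ has sum at least $-\varepsilon_n$. Hence
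$$|\Lambda|\le C|\Lambda^+|+\varepsilon_n. \tag{9}$$

Let $s=s_{ij}(t)$ be the last assignment time of $ij$ in $(0,t]$, or $0$ if there is none. Then $\hat\Psi_{ij}(t)\le\hat\Psi_{ij}(s)$, so (6) gives
$$\Lambda_{ij}(t)\le\check\Psi_{ij}(s)-\check\Psi_{ij}(t)+n^{-1/2}+(b_0-2)1_{\{s=0\}}. \tag{10}$$
Since $|\check\Psi|\le C|\hat X|$, (9) and (10) prove (7).

By (7), we can fix $c_0>0$ such that $\Xi_T\le c_0\sqrt n$ forces $\Psi_{ij}\ge n\psi^*_{ij}/2$ on $[0,T]$. If $\Xi_T>c_0\sqrt n$, then (8) follows from (7). So suppose $\Xi_T\le c_0\sqrt n$. For $t\le T$, counting the service completions in $(s,t]$ gives
$$C\Xi_T\ge\hat\Psi_{ij}(s)-\hat\Psi_{ij}(t)\ge c\sqrt n\,(t-s)-2w_T.$$
Thus the last assignment is recent:
$$t-s_{ij}(t)\le\delta:=C\Xi_T/\sqrt n\qquad(t\le T). \tag{11}$$

We split the integral in (8) into three parts.

- Before $\Theta$ we have $\Lambda_{ij}\le b_0$, so $|\Lambda|\le C$ by (9).
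- The interval $[\Theta,\Theta+\delta]$ contributes at most $C\Xi_T\delta$, by (7).
- For $t>\Theta+\delta$, the control is constant on $[s,t]$. By (1) and (7),
$$|\check\Psi(s)-\check\Psi(t)|\le C|\hat X(s)-\hat X(t)|\le C(w_T+\Xi_T\delta).$$
By (9) and (10), $|\Lambda(t)|$ obeys the same bound.

Adding the three parts proves (8). $\square$

**Proposition 3.** *For all $t\ge0$,*
$$\Xi_t\le C(1+t)^3e^{3a_nt}\,w_t,$$
*where $a_n=\varepsilon_n$ in cases (a) and (b), and $a_n=C$ in case (c).*

*Proof.* Let $\xi=\hat X-\hat X(0)-W$. By (1) and Lipschitz continuity,
$$\dot\xi=b(\xi,U)-\ell+f,\qquad |f|\le C(w+|\Lambda|)+\varepsilon_n|\xi|.$$
It follows that
$$|\xi(s)|\le C\int_0^s(w+|\Lambda|)+a_n\int_0^s|\xi|.$$
In cases (a) and (b) this is Lemma 1. In case (c) it follows from $|b(\xi,U)-\ell|\le C|\xi|$.

Fix $t$ and put $\kappa=C(1+t)e^{a_nt}$ with $C$ large. Gronwall's inequality and (8) give
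$$\Xi_s\le\kappa\big(w_t+\Xi_s^2/\sqrt n\big),\qquad s\le t. \tag{12}$$
The trivial bound $0\le X_i\le X_i(0)+A_i$ gives
$$\Xi_t\le\kappa(\sqrt n+w_t). \tag{13}$$
We may also assume that $\Xi_0$ and all jumps of $\Xi$ are at most $\kappa$.

As long as $\Xi_s<\sqrt n/(2\kappa)$, (12) yields $\Xi_s\le2\kappa w_t$. If this lasts through time $t$, we are done. Otherwise, at the first time $s\le t$ at which it fails,
$$\sqrt n/(2\kappa)\le\Xi_s\le3\kappa w_t.$$
Thus $\sqrt n\le6\kappa^2w_t$, and (13) gives $\Xi_t\le7\kappa^3w_t$. $\square$

## 4. Probabilistic consequences

Write $\operatorname{osc}_T(f,\Delta)=\sup\{|f(t)-f(s)|:s,t\le T,\ |t-s|\le\Delta\}$.

**Lemma 4.** *We have $Ew_t^m\le C(1+t)^m$. For fixed $T$, $\Xi_T$ is bounded in $L^2$. Moreover $W\Rightarrow rB$, and for each $\eta>0$,*
$$\lim_{\Delta\to0}\limsup_nP\big(\operatorname{osc}_T(W,\Delta)+\operatorname{osc}_T(\hat X,\Delta)>\eta\big)=0. \tag{14}$$

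*Proof.* Let $\Pi$ be a renewal process with epochs $t_l$, whose interarrival times have mean one and finite $m$th moment. Put $D=\Pi(t)+1$. Then
$$\sup_{s\le t}|\Pi(s)-s|\le1+\max_{l\le D}|t_l-l|.$$
The Burkholder–Rosenthal inequality [13] states that a martingale $\mathcal M$ starting at zero satisfies
$$E\sup_l|\mathcal M_l|^m\le C\Big(E\langle\mathcal M\rangle_\infty^{m/2}+\sum_lE|\mathcal M_l-\mathcal M_{l-1}|^m\Big).$$
Applied to $t_l-l$ stopped at $D$, it gives
$$E\sup_{s\le t}|\Pi(s)-s|^m\le CED^{m/2}\le C(1+t)^{m/2}.$$
For the last step, count only the interarrival times exceeding $1/2$. This bounds $D$ by a sum of $\lfloor2t\rfloor+1$ geometric variables.

Consequently each of $\|\hat A_i\|_t,\|\hat S_{ij}\|_t,\|\hat R_i\|_t$ has $m$th moment at most $C(1+t)^{m/2}$. Now $\bar T_{ij}(t)\le Ct$ and $\bar T_i(t)\le t(X_i(0)+A_i(t))/n$, and the latter bound is independent of $R_i$. Conditioning on $A$ gives the estimate for $w_t$. Proposition 3 then bounds $\Xi_T$ in $L^2$.

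By (7), $\bar T_{ij}(t)\to\psi^*_{ij}t$ and $\bar T_i(t)\to0$ locally uniformly, in probability. By the renewal functional central limit theorem [12, §14], $\hat A_i,\hat S_{ij},\hat R_i$ converge jointly to independent Brownian motions with variance parameters $\lambda_i\varsigma_i^2,\mu_{ij},\theta_i$. Composing with the clocks gives $W\Rightarrow rB$. Finally, (14) holds because the drift in (1) is at most $C\Xi_T$ on $[0,T]$. $\square$

**Lemma 5.** *Let $h$ be fixed and continuous on $\{\mathbf 1\cdot x\ne0\}$. Under any sequence of $h$-tracking policies, $\Theta\to\infty$ and $\hat\Psi(t)-F(\hat X(t))\to0$ in probability, for each $t>0$.*

*Proof.* The function $F$ is continuous everywhere, because $h$ is bounded and enters $F$ multiplied by $(\mathbf 1\cdot x)^\pm$. Fix $T$. By Lemma 4, (11) holds with probability tending to one, and both $\delta$ and
$$\omega:=n^{-1/2}+\operatorname{osc}_T(F(\hat X),\delta)$$
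tend to zero in probability. When (11) holds, (10) gives
$$\Lambda_{ij}(t)\le\omega+(b_0-2)1_{\{t\le\delta\}},\qquad t<\Theta,\ t\le T. \tag{15}$$
If also $\Theta\le T$, then for some activity
$$b_0\le\hat\Psi_{ij}(\Theta-)-F_{ij}(\hat X(\Theta))\le b_0-2+2\omega.$$
Hence $P(\Theta\le T)\to0$. Now apply (15) and (9). $\square$

For $M>|x_0|$ and $f\in C^2(\mathbb R^I)$, define
$$\tau=M\wedge\inf\{t:|\hat X(t)|\ge M\},\qquad \mathcal Af(x,\psi)=\mathcal Lf(x)+\beta(x,\psi)\cdot\nabla f(x)-\gamma f(x).$$

**Lemma 6 (approximate Dynkin formula).** *For admissible JWC or tracking policies,*
$$E\Big[e^{-\gamma\tau}f(\hat X(\tau))-\int_0^\tau e^{-\gamma t}\mathcal Af(\hat X,\hat\Psi)\,dt\Big]\to f(x_0).$$

*Proof.* Since $\|\hat X\|_\tau\le M+1$, we may assume that $f$ has compact support. Constants in this proof may depend on $f$ and $M$. Let $\phi$ be a bounded modulus of continuity for $f$, $\nabla f$ and $\mathcal Lf$. Divide $[0,M]$ into intervals of length $\Delta$, and set
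$$\mathcal E=\Xi_M\Big(\varepsilon_n+\Delta+\phi\big(\operatorname{osc}_M(W,\Delta)+\operatorname{osc}_M(\hat X,\Delta)\big)\Big).$$
Lemma 4 and the Cauchy–Schwarz inequality give $\lim_{\Delta\to0}\limsup_nE\mathcal E=0$.

Let $H(t)$ be the expression in brackets in the statement, with $t$ in place of $\tau$. For a grid point $t<M$, put $\zeta=W(t+\Delta)-W(t)$. By (1) and the ordinary chain rule,
$$f(\hat X(t+\Delta))-f(\hat X(t)+\zeta)=\int_t^{t+\Delta}\beta^n(\hat X(s),\hat\Psi(s))\cdot\nabla f\big(\hat X(s)+W(t+\Delta)-W(s)\big)\,ds.$$
Consequently
$$H(t+\Delta)-H(t)=e^{-\gamma t}\big[f(\hat X(t)+\zeta)-f(\hat X(t))-\Delta\,\mathcal Lf(\hat X(t))\big]+O(\Delta\,\mathcal E). \tag{16}$$

Define
$$\zeta_i'=\hat A_i(\sigma_i(t)+\Delta)-\hat A_i(\sigma_i(t))-\sum_j\big[\hat S_{ij}(\bar T_{ij}(t)+\psi^*_{ij}\Delta)-\hat S_{ij}(\bar T_{ij}(t))\big].$$
By admissibility, $\zeta'$ is independent of $\mathcal F_t$. The clocks converge, $\sigma_i(t)\to t$ in probability, and the scaled primitives have continuous limits. So $\zeta'-\zeta\to0$ in probability, and $\zeta'\Rightarrow rB(\Delta)$. Since $f$ is bounded and Lipschitz, $Ef(x+\zeta')\to Ef(x+rB(\Delta))$ uniformly in $x$.

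Multiply the bracket in (16) by the $\mathcal F_t$-measurable variable $1_{\{t<\tau\}}$, replace $\zeta$ by $\zeta'$, and condition on $\mathcal F_t$. The absolute value of the expectation has upper limit at most
$$\sup_x\big|Ef(x+rB(\Delta))-f(x)-\Delta\,\mathcal Lf(x)\big|\le\int_0^\Delta E\phi(|rB(s)|)\,ds=o(\Delta).$$

Now sum (16) over the grid points $t<\tau$, of which there are at most $M/\Delta$. The left sides add up to $H(\tau)-H(0)+O(\mathcal E)$. Letting $n\to\infty$ and then $\Delta\to0$ gives $E[H(\tau)-H(0)]\to0$. $\square$

## 5. Proof of the theorem

**Truncation.** First,
$$0\le V(x)\le C(1+|x|)^k.$$
This is clear in case (c). In the other cases, Lemma 1 applied to $\mathsf X-x-rB$ gives $|\mathsf X(t)|\le C(1+t)(1+|x|+\|B\|_t)$, which implies it.

Let $\Gamma=\int_0^\infty e^{-\gamma t/3}w_t^k\,dt$. Since $m>k$, Lemma 4 shows that $\Gamma$ is bounded in $L^p$ for some $p>1$. Since $w$ is nondecreasing, $w_t^k\le Ce^{\gamma t/3}\Gamma$. In all three cases $ka_n\to0$, so Proposition 3 gives
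$$e^{-\gamma t}\Xi_t^k\le Ce^{-\gamma t/3}\Gamma\qquad(t\ge0).$$
Together with (7), this yields
$$E\Big[e^{-\gamma\tau}V(\hat X(\tau))+\int_\tau^\infty e^{-\gamma t}|\tilde L(\hat X,\hat\Psi)|\,dt\Big]\le CE\big[\Gamma e^{-\gamma\tau/3}\big]\le\rho(M), \tag{17}$$
where $\rho(M)\to0$ as $M\to\infty$ and $\rho$ depends neither on $n$ nor on the policy. The last step uses Hölder's inequality and $P(\tau\le T)\le E\Xi_T/M$ for $T<M$.

**The cost identity.** Following [3], consider the gap in the HJB equation,
$$K(x,\psi)=\mathcal AV(x,\psi)+\tilde L(x,\psi).$$
It is continuous. By (3), $K(x,g(x,U))\ge0$, with equality at $U=h^*(x)$. Lemma 6 with $f=V$, together with (17), gives
$$\limsup_n\Big|J^n-V(x_0)-E\int_0^\tau e^{-\gamma t}K(\hat X,\hat\Psi)\,dt\Big|\le\rho(M). \tag{18}$$
By (7), before $\tau$ the pair $(\hat X,\hat\Psi)$ stays in a compact set that depends only on $M$.

**Parts (i)–(iii).** For a JWC policy, (5) gives $K(\hat X,\hat\Psi)\ge-o(1)$ uniformly before $\tau$. For $p^*$, (4) gives $K(\hat X,\hat\Psi)=o(1)$ uniformly before $\tau$. For $h^*$-tracking policies, the expectation in (18) tends to zero by Lemma 5 and bounded convergence. In each case, let $M\to\infty$.

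**Part (iv).** Fix $\epsilon>0$ and choose $M$ with $\rho(M)\le\epsilon$. By uniform continuity, for a small mesh $a>0$ the step function $\bar h(x)=h^*(a\lfloor x/a\rfloor)$ satisfies
$$K(x,g(x,\bar h(x)))\le\epsilon\qquad(|x|\le M).$$
For $\eta\in(0,1)$, let $h(x)$ be the average of $\bar h$ over $x+[-\eta,\eta]^I$. This function is continuous and takes values in the convex set $\mathbb U$. On $\{|x|\le M\}$ it equals $\bar h$ outside the slabs $\{|x_i-y|\le\eta\}$, where $y\in a\mathbb Z$ and $|y|\le M+1$. The number of slabs does not depend on $\eta$.

For one slab, apply Lemma 6 to $f(x)=\sqrt{(x_i-y)^2+\eta^2}$. Both $f$ and $\nabla f$ are bounded on $\{|x|\le M+1\}$, uniformly in $\eta$, while
$$\mathcal Lf(x)\ge\frac{r_i^2}{6\eta}\,1_{\{|x_i-y|\le\eta\}}.$$
Hence, under any $h$-tracking policies,
$$\limsup_nE\int_0^\tau e^{-\gamma t}1_{\{|\hat X_i(t)-y|\le\eta\}}\,dt\le C_M\eta,$$
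with $C_M$ independent of $h$ and $\eta$. By Lemma 5 we may replace $\hat\Psi$ by $g(\hat X,h(\hat X))$ in (18). We obtain
$$\limsup_nJ^n\le V(x_0)+\epsilon+\epsilon/\gamma+C_{M,a}\,\eta.$$

So for every $l$ there is a continuous $h^{(l)}$ such that every sequence of $h^{(l)}$-tracking policies has $\limsup J^n\le V(x_0)+1/l$. Since the sequence is arbitrary, there is $n_l$ such that *all* $h^{(l)}$-tracking policies have $J^n\le V(x_0)+2/l$ for $n\ge n_l$. Take the $n_l$ strictly increasing, and set $h_n=h^{(l)}$ for $n_l\le n<n_{l+1}$. This proves (iv).

**The running cost $L(\hat X,U^{\rm emp})$.** For this cost, (17) uses only the growth of $L$. The totals $\mathbf 1\cdot\hat Y$ and $\mathbf 1\cdot\hat Z$ are within $|\Lambda|+\varepsilon_n$ of $(\mathbf 1\cdot\hat X)^+$ and $(\mathbf 1\cdot\hat X)^-$ respectively. Hence
$$|g(\hat X,U^{\rm emp})-\hat\Psi|\le C|\Lambda|+\varepsilon_n.$$
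In every use of (18) above, $\Lambda(t)\to0$ in probability for each $t>0$. By bounded convergence, the two expected costs on $[0,\tau)$ differ by $o(1)$. So (18) and its consequences are unchanged. $\blacksquare$

## Appendix. Batch assignments

Conditions (57)–(59) of [1], read without the accompanying verbal rule, allow a batch of simultaneous assignments to overshoot the target. They replace the first half of (6) by the following condition: at an assignment time $s>0$ of $ij$, either $\Lambda_{ij}(s)\le0$ or $\Lambda_{ij}(s-)\le0$. They also test for the switch after the assignments are made.

**Proposition 7.** *There is a constant $C_0$, depending only on the tree, such that (iii) and (iv) hold for all such admissible policies provided*
$$1+C_0|\hat\Psi(0)-F(\hat X(0))|\le b_0\le\bar b.$$

*Proof.* We need a substitute for (10). Suppose that $t'-s_{ij}(t')\le\delta$ for all activities and all $t'\le t$, where $\delta>0$. Let $t_0=(t-(I+1)\delta)^+$, and fix any $\psi=g(x,U)$. Let $\eta\ge\varepsilon_n$ bound $|\hat X-x|+|\check\Psi-\psi|$ on $[t_0,t]$. If $t_0=0$, let it also bound $|\hat\Psi(0)-\psi|$. We claim that
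$$|\Lambda(t)|\le C\eta. \tag{19}$$

Put $D=\hat\Psi-\psi$. Assume $\mathbf 1\cdot x\ge0$, so that $\psi$ has zero column sums; in the other case, exchange rows and columns. Let $s=s_{ij}(t)$, so that $D_{ij}(t)\le D_{ij}(s)$. If $s=0$ or $\Lambda_{ij}(s)\le0$, this is at most $\eta$. Otherwise $D_{ij}(s-)\le\eta$, and
$$D_{ij}(s)\le D_{ij}(s-)+\hat Z_j(s-)+C\eta\le C\eta-\sum_{i'\ne i}D_{i'j}(s-).$$
If $Z_j(s-)=0$, the first inequality gives $D_{ij}(s)\le C\eta$. If not, then at time $s-$ each $i'$ has either $D_{i'j}\ge-\eta$ or $Y_{i'}=0$. In the latter case row $i'$ of $D$ sums to at least $-\eta$. Thus
$$D_{ij}(t)\le C\eta+\sum D_{i'j'}(s-)^+,$$
where the sum runs over paths $i,j,i',j'$ of distinct vertices. Iterating this inequality follows a path in the tree. The iteration ends within $I$ steps, each going back at most $\delta$ in time. So $|D^+(t)|\le C\eta$, and (9) gives (19).

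Taking $x=0$ and $\delta=t$ in (19) proves (7), and hence (11). Taking $\psi=\check\Psi(t)$ then proves (8) as before, with $(I+1)\delta$ in place of $\delta$. The same choice gives, uniformly for $t<\Theta$ and $t\le T$,
$$|\Lambda(t)|\le o_P(1)+C|\Lambda(0)|\,1_{\{t\le(I+1)\delta\}}.$$
The jump of $\hat\Psi_{ij}$ at $\Theta$ is at most $(\hat Y_i\wedge\hat Z_j)(\Theta-)+\varepsilon_n\le|\Lambda(\Theta-)|+2\varepsilon_n$. So $\Theta\le T$ forces $b_0\le2C|\Lambda(0)|+o_P(1)$. Lemma 5 follows with $C_0=\max(1,2C)$, and the rest of the proof is unchanged. $\square$

For batches, some such condition on $b_0$ is necessary. The following example shows that (iii) can fail with the threshold $b_0=2+\sup_n\max_{ij}\Lambda_{ij}(0)^+$ of [1].

Take a central edge, and attach two paths of three edges to each of its ends. Let $\mu^n_{ij}=\psi^*_{ij}=1$, $\theta^n=0$ and $N_j=n\nu_j$, with Poisson arrivals of rate $n\lambda_i$. Let the running cost be $\hat Y_1$. Then $V=0$, and $h^*$ can be any constant with $u_1=0$.

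Start with $\hat X(0)=0$. Let $\Psi(0)-n$ equal $1$ on the central edge and $-d,d,-d$ along each path, where $d=\lfloor3\sqrt n\rfloor$ and $n\ge9$. Then $b_0\le5$. At each event, freeze the set of activities with $\Lambda_{ij}\le0$ and fill them as far as possible.

By time $n^{-3/4}$, each edge completes of order $n^{1/4}$ services, while $X$ moves by $O_P(n^{1/8})$. So, with probability tending to one, the central edge becomes eligible by then, unless the switch has already occurred. The middle edge of each path is still blocked, so the edges next to the centre have gained only $O_P(n^{1/4})$ customers. The central edge therefore receives $(6-o_P(1))\sqrt n$ customers at once, which triggers the switch to $U^0$.

By (19), $\hat Y_1(t)-(\mathbf 1\cdot\hat X(t))^+\to0$ in probability for $t>0$. Since $\mathbf 1\cdot\hat X\ge\mathbf 1\cdot W$ in this example, Fatou's lemma gives $\liminf J^n>0=V(0)$. The policy of [1] must therefore be read without overshoot, as in Section 2.
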